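\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Maximal function fields in characteristic two]{Maximal function fields in characteristic two that are not Hermitian subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermitian function field, maximal function field, exact differential}

\begin{abstract}
For every power $q\ge 16$ of two, we construct an $\F_{q^2}$-maximal function field that is not a subfield of the Hermitian function field. Together with work of Ma and Wang, this shows that such function fields exist for all $q=p^s$ with $s\ge3$, except possibly $q=8$. We also show that they exist in almost every genus: at most $O(\log^2 N)$ genera up to $N$ are missing. Genus nine occurs for all sufficiently large even $q$.
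\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^s$ be a prime power and let $F$ be a function field of one variable with full constant field $\F_{q^2}$. Write $g(F)$ for its genus and $N_1(F)$ for its number of rational places. One calls $F$ maximal if equality holds in the Hasse--Weil bound
$$N_1(F)\le q^2+1+2qg(F).$$

The basic example is the Hermitian function field $H_q=\F_{q^2}(\xi,\eta)$, where $\xi^{q+1}+\eta^{q+1}+1=0$. Its subfields are maximal by a theorem of Serre \cite[Proposition 6]{La}, and a central question is when there are any other maximal function fields. The first ones were found by Giulietti and Korchm\'aros \cite{GK}, for every cube $q>8$; see also \cite{TTT}. Recently Ma and Wang \cite[Theorem A]{MW} constructed an $\F_{q^2}$-maximal function field that is not a subfield of $H_q$ whenever $q=Q^n$, with $Q>2$ a prime power and $n\ge3$. Beelen, Montanucci and Niemann \cite{BMN} gave the first example with $q$ prime, namely $q=11$. It has genus $17$, the smallest genus of such a function field that we know of in the literature.

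It is natural to ask for which $q$, and in which genera, such function fields exist. In this paper we come close to a complete answer to both questions in characteristic two. We prove that there are $\F_{q^2}$-maximal function fields not contained in $H_q$
\begin{itemize}
\item of genus $5q/8$, for every $q=2^s\ge16$ (Theorem \ref{thm:allq});
\item of any prescribed genus $g$, for infinitely many even $q$, with only $O(\log^2N)$ possible exceptions $g\le N$ (Theorem \ref{thm:allg});
\item of genus nine, for every sufficiently large even $q$ (Theorem \ref{thm:nine}).
\end{itemize}
The first result includes $s=4$ and all prime exponents $s\ge5$, which are not reached by \cite{MW}. The function fields in the other two results lie in no Hermitian function field at all, even after extending the constants. We obtain nothing new for $q=p$, $q=p^2$ or $q=8$.

The arguments of \cite{GK,MW,BMN} need the degree of a hypothetical extension $H_q/F$ to be small, and hence the genus of $F$ to be large in terms of $q$. Our main argument does not use this degree. We take from \cite{MW} the idea of turning an equation in $H_q$ into a polynomial identity that contradicts L\"uroth's theorem. The new point is to obtain the polynomials as square roots of exact differentials, which makes their degree less than $q/2$ for every subfield. The function fields themselves are composita of Artin--Schreier extensions, of the type used by van der Geer and van der Vlugt \cite{GV1,GV2} to construct supersingular curves.

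The paper is organized as follows. In Section 2 we introduce the function field of genus $5q/8$ and prove its maximality. In Section 3 we prove a general non-embedding criterion and show that this function field is not a subfield of $H_q$. In Section 4 we treat prescribed genera.

\section{Proof of maximality}

From now on $q=2^s$ and $k=\F_{q^2}$, and $K$ is an algebraic closure of $k$. We write $\Tr$ for the trace from $k$ to $\F_2$, and for $\varphi\in k[X]$ we put
$$S(\varphi)=\sum_{t\in k}(-1)^{\Tr\varphi(t)}.$$
We call a finite nonzero $\F_2$-subspace $V\subset k[X]$ \emph{admissible} if all its nonzero elements have odd degree. In that case $F_V$ denotes the function field obtained from $k(x)$ by adjoining a root of $y^2+y=\varphi(x)$ for each $\varphi\in V$. The following facts are standard.

\begin{lemma}\label{lem:FV}
Let $V$ be admissible of dimension $w$. Then $F_V$ has full constant field $k$, and $x$ has a single pole $P_\infty$, of order $2^w$. Moreover,
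$$g(F_V)=\sum_{0\ne\varphi\in V}\frac{\deg\varphi-1}{2},\qquad N_1(F_V)=q^2+1+\sum_{0\ne\varphi\in V}S(\varphi),$$
and the divisor of $dx$ is $(2g(F_V)-2)P_\infty$.
\end{lemma}

\begin{proof}
For $\varphi\ne0$, the extension $y^2+y=\varphi(x)$ is ramified exactly at the pole of $x$, with different exponent $\deg\varphi+1$, see \cite[Proposition 3.7.8]{St}. Hence $F_V/k(x)$ is elementary abelian of degree $2^w$, totally ramified at infinity and unramified elsewhere. This proves the statements about $k$, $P_\infty$ and $dx$. The conductor--discriminant formula gives $2g(F_V)-2=-2^{w+1}+\sum_{\varphi\ne0}(\deg\varphi+1)$, which is the genus formula.

The place $x=t$, for $t\in k$, splits completely if $\Tr\varphi(t)=0$ for all $\varphi\in V$, and otherwise lies under no rational place. Thus it lies under exactly $\sum_{\varphi\in V}(-1)^{\Tr\varphi(t)}$ rational places. Summing over $t$ and adding $P_\infty$ gives $N_1(F_V)$.
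\end{proof}

In particular, the Hasse--Weil bound gives
\begin{equation}\label{eq:weil}
|S(\varphi)|\le(\deg\varphi-1)q
\end{equation}
for $\varphi$ of odd degree, and $F_V$ is maximal if $S(\varphi)=(\deg\varphi-1)q$ for all nonzero $\varphi\in V$.

\begin{lemma}\label{lem:planes}
If $q\ge16$, there are $\F_2$-linearly independent $a,b,c,d\in\F_q$ such that $ab(a+b)=cd(c+d)$.
\end{lemma}

\begin{proof}
To each two-dimensional $\F_2$-subspace of $\F_q$, attach the product of its three nonzero elements. There are $(q-1)(q-2)/6>q-1$ such subspaces, so two distinct ones have the same product $\pi$. They have no nonzero element $e$ in common, since otherwise each would consist of $0$, $e$ and the two roots of $eT(e+T)=\pi$. Take bases $a,b$ and $c,d$ of these subspaces.
\end{proof}

For $a,b\in\F_q$ define
$$\varphi_{a,b}(X)=\sqrt{ab}\,X+\sum_{j=1}^{s-1}\bigl(ab^{2^j}+a^{2^j}b\bigr)X^{2^j+1}.$$
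These polynomials satisfy
\begin{equation}\label{eq:product}
\Tr\varphi_{a,b}(t)=\Tr(at)\Tr(bt)\qquad(t\in k),
\end{equation}
an identity that is also used in \cite[Section 4]{BBTZ}. Indeed, the right-hand side equals $\sum_{j=0}^{2s-1}\Tr\bigl(at(bt)^{2^j}\bigr)$. The term $j=0$ is $\Tr(\sqrt{ab}\,t)$. The term $j=s$ vanishes, because $abt^{q+1}\in\F_q$. For $0<j<s$, the terms $j$ and $2s-j$ add up to $\Tr\bigl((ab^{2^j}+a^{2^j}b)t^{2^j+1}\bigr)$.

Now let $q\ge16$, choose $a,b,c,d$ as in Lemma \ref{lem:planes} and put $\varphi_0=\varphi_{a,b}+\varphi_{c,d}$. We define $G_q=k(x,y,z)$ by the equations
$$\begin{cases}y^2+y=\varphi_0(x),\\ z^2+z=\varphi_{a,b}(x).\end{cases}$$
Thus $G_q=F_V$ for $V=\{0,\varphi_0,\varphi_{a,b},\varphi_{c,d}\}$. This space is admissible, because only odd powers of $X$ occur.

\begin{theorem}\label{thm:max}
The polynomial $\varphi_0$ has degree $q/4+1$, and $G_q$ is a maximal function field of genus $5q/8$.
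\end{theorem}

\begin{proof}
The linear forms $\Tr(at),\Tr(bt),\Tr(ct),\Tr(dt)$ on $k$ are independent. Hence \eqref{eq:product} gives
$$S(\varphi_{a,b})=S(\varphi_{c,d})=q^2/2,\qquad S(\varphi_0)=q^2/4.$$
In particular $\varphi_0\ne0$. The coefficient of $X^{q/2+1}$ in $\varphi_{a,b}$ is $a\sqrt b+b\sqrt a=\sqrt{ab(a+b)}\ne0$. So $\varphi_{a,b}$ and $\varphi_{c,d}$ have degree $q/2+1$ and the same leading coefficient. Therefore $\deg\varphi_0\le q/4+1$, and \eqref{eq:weil} forces equality. Lemma \ref{lem:FV} now gives $g(G_q)=q/8+q/4+q/4=5q/8$ and $N_1(G_q)=q^2+1+5q^2/4$.
\end{proof}

\section{Not a subfield of the Hermitian function field}

In this section all function fields and embeddings are taken over $K$. Let $r\ge2$ be any power of two. Then $KH_r=K(\xi,\eta)$ is the function field of the smooth plane curve defined by
$$h=X_0^{r+1}+X_1^{r+1}+X_2^{r+1}.$$
By a form we mean a homogeneous polynomial $M\in K[X_0,X_1,X_2]$, and we write $\overline M=M(1,\xi,\eta)$. If $\overline M=0$, then $h$ divides $M$. In particular,
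\begin{equation}\label{eq:small}
\overline M=0\ \text{ and }\ \deg M\le r\quad\Longrightarrow\quad M=0.
\end{equation}
The regular differentials of $KH_r$ are the $\overline M\omega$, where $\omega=d\xi/\eta^r$ and $M$ is a form of degree $r-2$.

Sorting monomials by the parity of their exponents, we can write any form $M$ of even degree $2e$ uniquely as
\begin{equation}\label{eq:parity}
M=D^2+D_0^2X_1X_2+D_1^2X_0X_2+D_2^2X_0X_1,
\end{equation}
with forms $D$ of degree $e$ and $D_i$ of degree $e-1$. Since $d\xi=\eta^r\omega$, $d\eta=\xi^r\omega$ and $d(\xi\eta)=\omega$, we obtain
\begin{equation}\label{eq:dM}
d\overline M=\overline\Lambda^{\,2}\omega,\qquad\text{where }\ \Lambda=D_0X_0^{r/2}+D_1X_1^{r/2}+D_2X_2^{r/2}.
\end{equation}

The next lemma describes the sections of the canonical theta characteristic \cite{Mu} of the Hermitian curve. It can also be read off from the formula of St\"ohr and Voloch \cite{SV} for the Cartier operator.

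\begin{lemma}\label{lem:exact}
Every exact regular differential of $KH_r$ equals $\overline D^{\,2}\omega$ for a unique form $D$ of degree $r/2-1$.
\end{lemma}

\begin{proof}
Let $du=\overline M\omega$ with $\deg M=r-2$. Writing $u=u_0^2+u_1^2\xi$, we see that $\overline M=u_1^2\eta^r$ is a square, so $d\overline M=0$. The form $\Lambda$ in \eqref{eq:dM} has degree $r-2$, and hence is zero by \eqref{eq:small}. Its three summands have no monomial in common, because the $D_i$ have degree less than $r/2$. Thus all $D_i$ vanish and $M=D^2$. Uniqueness follows from \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $V$ be admissible, let $g=g(F_V)\ge1$, and suppose that $KF_V$ embeds in $KH_r$. Then the embedding can be chosen so that the following holds.
\begin{enumerate}
\item For each $u\in L((g-1)P_\infty)$ there is a form $A_u$ of degree $r/2-1$ with $u^2dx=\overline{A_u}^{\,2}\omega$. We have $A_1\ne0$ and $u=\overline{A_u}/\overline{A_1}$.
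\item If $x^m\in L((g-1)P_\infty)$ with $m\ge1$, then there are coprime forms $A,B$ of the same degree $e\ge1$ and a form $C$ such that $A_{x^j}=CA^jB^{m-j}$ for $0\le j\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The separable closure of $KF_V$ in $KH_r$ is $K(\xi^{2^i},\eta^{2^i})$ for some $i$, see \cite[Proposition 3.10.2]{St}. This field is isomorphic to $KH_r$, so we may assume that $KH_r/KF_V$ is separable. Then nonzero regular differentials of $KF_V$ remain nonzero and regular in $KH_r$.

For $u\in L((g-1)P_\infty)$, the differential $u^2dx=d(u^2x)$ is exact, and it is regular by Lemma \ref{lem:FV}. So Lemma \ref{lem:exact} gives (1).

For $0\le j<m$, the form $A_{x^{j+1}}A_1+A_{x^j}A_x$ has degree $r-2$ and vanishes on the curve. It is therefore zero. Writing $A_x/A_1=A/B$ in lowest terms, we get $A_{x^j}=A_1(A/B)^j$. Taking $j=m$ shows that $B^m$ divides $A_1$. Finally $e\ge1$, since $x$ is not constant.
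\end{proof}

\begin{lemma}\label{lem:luroth}
Let $\varphi\in K[X]$ have odd degree at least three. Then there are no rational functions $u,v$ on $\mathbb P^2$ with $u$ nonconstant and $v^2+v=\varphi(u)$.
\end{lemma}

\begin{proof}
The restrictions of $u$ and $v$ to a general line would generate a subfield of positive genus of a rational function field. This contradicts L\"uroth's theorem.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $V$ be admissible of dimension $w$. Suppose that $V$ contains a polynomial $\varphi$ of degree $2\gamma+1\ge3$ and that
$$g(F_V)>2^w(\gamma+1).$$
Then $KF_V$ is not isomorphic to a subfield of $KH_r$ for any power $r$ of two.
\end{theorem}

\begin{proof}
Suppose that it is, and apply Lemma \ref{lem:forms}. Let $y\in F_V$ satisfy $y^2+y=\varphi(x)$, and write $\varphi=\sum_jc_jX^j$. The only pole of $x$ and of $y$ is $P_\infty$, and the pole orders are $2^w$ and $2^{w-1}(2\gamma+1)$. By hypothesis, $1,x,\dots,x^{\gamma+1}$ and $y$ all lie in $L((g(F_V)-1)P_\infty)$. The form
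$$A_y^2+A_yA_1+\sum_{j=0}^{2\gamma+1}c_jA_{x^{\lfloor j/2\rfloor}}A_{x^{\lceil j/2\rceil}}$$
has degree $r-2$ and vanishes on the curve, so it is zero. Dividing by $A_1^2$ and using Lemma \ref{lem:forms}(2), we find that $u=A/B$ and $v=A_y/A_1$ satisfy $v^2+v=\varphi(u)$ on $\mathbb P^2$. This contradicts Lemma \ref{lem:luroth}.
\end{proof}

\begin{theorem}\label{thm:allq}
For every $q=2^s\ge16$, the maximal function field $G_q$ is not isomorphic to a subfield of $H_q$, even over $K$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:max} we have $\deg\varphi_0=2\gamma+1$ and $g(G_q)=5\gamma$, where $\gamma=q/8$. If $q\ge64$, then $5\gamma>4(\gamma+1)$ and Theorem \ref{thm:criterion} applies.

In the two remaining cases, assume that $KG_q$ embeds in $KH_q$. Since $4\gamma\le5\gamma-1$, we can apply Lemma \ref{lem:forms} with $r=q$ and $m=\gamma$. Put $\Phi=B^{2\gamma+1}\varphi_0(A/B)$, a form of degree $(2\gamma+1)e$.

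\bigskip
\noindent
{\bf Case 1: $q=32$.} Here $A_1=CB^4$ has degree $15$, so $e\le3$ and $\deg C\ge3$. The pole order of $y$ is $18$, so $y\in L(19P_\infty)$ and $A_y$ is defined. The form
$$R=B(A_y^2+A_yCB^4)+C^2\Phi$$
vanishes on the curve, and it is nonzero by Lemma \ref{lem:luroth}. As $\deg R=30+e\le33$, it must be a nonzero constant multiple of $h$. But $R$ lies in the square of the ideal $(A_y,C)$, and $A_y$ and $C$ have a common zero in $\mathbb P^2$. That zero is a singular point of the curve $h=0$, a contradiction.

\bigskip
\noindent
{\bf Case 2: $q=16$.} Here $A_1=CB^2$ has degree $7$, so again $e\le3$. We use that the homogeneous coordinate ring of a smooth plane curve is integrally closed. The element $Y=yB^3$ of its field of fractions satisfies
$$Y^2+B^3Y+B\Phi=0,$$
so it is represented by a form of degree $3e$. If $e\le2$, this equation has degree $6e\le12$. It then holds identically by \eqref{eq:small}, contrary to Lemma \ref{lem:luroth}. Hence $e=3$ and $C$ is linear.

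We claim that $B$ is the cube of a linear form. Since $x=\overline{AB}/\overline B^{\,2}$ and $dx=\overline{A_1}^{\,2}\omega$, we have $d\overline{AB}=(\overline{CB^3})^2\omega$. Comparing with \eqref{eq:dM} for $M=AB$, and using \eqref{eq:small} in degree $10$, we get
$$CB^3\in(X_0^8,X_1^8,X_2^8).$$
Write $CB=E^2+E_0^2X_1X_2+E_1^2X_0X_2+E_2^2X_0X_1$ as in \eqref{eq:parity}. Multiplying by $B^2$ and comparing monomials shows that $BE$ and all $BE_i$ lie in the ideal $J=(X_0^4,X_1^4,X_2^4)$. If some $E_i$ is nonzero, then $BE_i$ is a nonzero quartic in $J$. It is thus the fourth power of a linear form, and the claim follows. Otherwise $CB=E^2$, so $E=CT$ and $B=CT^2$ for a linear form $T$, and $C^2T^3\in J$. Now $J$ is generated by the fourth powers of any basis of the linear forms. Hence $C$ and $T$ are proportional, and the claim follows again.

Write $B=\ell^3$. Then $Y'=y\ell^8$ satisfies $Y'^2+\ell^8Y'+\ell\Phi=0$, so it is represented by a form of degree $8$. This equation has degree $16$ and therefore holds identically, contrary to Lemma \ref{lem:luroth}.
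\end{proof}

\begin{corollary}
Let $p$ be any prime and let $s\ge3$, with $p^s\ne8$. Then there is an $\F_{p^{2s}}$-maximal function field that is not isomorphic to a subfield of $H_{p^s}$.
\end{corollary}

\begin{proof}
For $p=2$ this is Theorem \ref{thm:allq}. For odd $p$ it is the case $Q=p$, $n=s$ of the result \cite[Theorem A]{MW} quoted in the introduction.
\end{proof}

\section{Prescribing the genus}

Van der Geer and van der Vlugt \cite{GV2} constructed supersingular function fields $F_V$ of every genus. Over a suitable constant field these attain the \emph{lower} Hasse--Weil bound. To make them maximal, we have to change the signs of all the sums $S(\varphi)$ at once. Adding constants to a basis of $V$ cannot achieve this when $\dim V\ge2$. We show that adding linear terms can.

By the rank of a quadratic form $Q$ on a finite $\F_2$-vector space we mean the rank of its polar form $Q(u+t)+Q(u)+Q(t)$. We use three elementary facts about a form $Q$ of rank $\rho$:
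\begin{itemize}
\item the mean of $(-1)^Q$ has absolute value $2^{-\rho/2}$ if $Q$ vanishes on the radical of its polar form, and is zero otherwise;
\item $Q$ vanishes on a subspace of codimension at most $\rho+1$;
\item on a subspace of codimension $c$, the rank of $Q$ is at least $\rho-2c$.
\end{itemize}
For $\varphi=\sum_{j=1}^{n}\alpha_jX^{2^j+1}\in k[X]$ with $\alpha_n\ne0$, the function $Q_\varphi=\Tr\circ\varphi$ is a quadratic form on $k$, and
\begin{equation}\label{eq:polar}
Q_\varphi(u+t)=Q_\varphi(u)+Q_\varphi(t)+\Tr\bigl(uE_\varphi(t)\bigr),
\end{equation}
where
$$E_\varphi(t)=\sum_{j=1}^n\bigl(\alpha_jt^{2^j}+(\alpha_jt)^{2^{-j}}\bigr).$$
The $\F_2$-linear map $E_\varphi\colon k\to k$ depends additively on $\varphi$. Its kernel has dimension at most $2n\le\deg\varphi-1$, because $E_\varphi(t)^{2^n}$ is a polynomial in $t$ of degree $2^{2n}$.

\begin{lemma}\label{lem:signs}
For every $g\ge1$ there is an integer $s_0(g)$ such that the following holds for $s\ge s_0(g)$. Let $\varphi_1,\dots,\varphi_w$ be $\F_2$-independent $k$-linear combinations of the monomials $X^{2^j+1}$, $j\ge1$, and let $V$ be their $\F_2$-span. Suppose that $g(F_V)=g$ and that $S(\varphi)=-(\deg\varphi-1)q$ for all nonzero $\varphi\in V$. Then there are $b_1,\dots,b_w\in k$ such that the span $V'$ of the polynomials $\varphi_i+b_iX$ defines a maximal function field $F_{V'}$ of genus $g$.
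\end{lemma}

\begin{proof}
Let $\Omega=\F_2^w\setminus\{0\}$ and $m=|\Omega|$. Note that $w\le m\le g$. For $v\in\Omega$ put $\varphi_v=\sum_iv_i\varphi_i$, and write $Q_v$ and $E_v$ for $Q_{\varphi_v}$ and $E_{\varphi_v}$. The subspace
$$U=\bigcap_{v\in\Omega}E_v(k)$$
has codimension at most $\sum_v(\deg\varphi_v-1)=2g$ in $k$. Choose $\F_2$-linear maps $T_v\colon U\to k$ with $E_vT_v=\mathrm{id}_U$. For $b=(b_1,\dots,b_w)\in U^w$ put
$$b_v=\sum_iv_ib_i,\qquad\theta_v(b)=Q_v(T_vb_v).$$
By \eqref{eq:polar} we have $Q_v(u)+\Tr(b_vu)=Q_v(u+T_vb_v)+\theta_v(b)$, and therefore
$$S(\varphi_v+b_vX)=(-1)^{\theta_v(b)}S(\varphi_v).$$
So it suffices to find $b$ with $\theta_v(b)=1$ for all $v\in\Omega$. For $I\subseteq\Omega$, consider the quadratic form $\theta_I=\sum_{v\in I}\theta_v$ on $U^w$.

We first show that $\theta_I$ has large rank when $|I|$ is odd. Put $T^{(i)}=\sum_{v\in I}v_iT_v$. By \eqref{eq:polar}, the restriction of $\theta_I$ to the $i$-th factor of $U^w$ has polar form $(u,t)\mapsto\Tr\bigl(t\,T^{(i)}(u)\bigr)$. Since $E_\varphi$ is additive in $\varphi$ and $|I|$ is odd,
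$$\sum_{i=1}^wE_{\varphi_i}T^{(i)}=\sum_{v\in I}E_vT_v=\mathrm{id}_U.$$
Hence some $T^{(i)}$ has rank at least $(2s-2g)/w$. The orthogonal complement of $U$ under the trace pairing has dimension at most $2g$. We conclude that
\begin{equation}\label{eq:odd}
\operatorname{rank}\theta_I\ge\frac{2s-2g}{w}-2g\qquad\text{if $|I|$ is odd.}
\end{equation}

Next we remove the forms of small rank by a standard procedure. Put $\rho=2m+2$ and start with $Z=U^w$. As long as some $\theta_I|_Z$ is nonzero and has rank less than $\rho$, replace $Z$ by a subspace of codimension at most $\rho$ on which this form vanishes. Each step lowers the dimension of the span of the forms $\theta_v|_Z$, so there are at most $m$ steps. In the end every $\theta_I|_Z$ is either zero or of rank at least $\rho$. Ranks have dropped by at most $2m\rho$. So by \eqref{eq:odd}, if $s$ is large in terms of $g$, then $\theta_I|_Z=0$ happens only for even $|I|$.

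The proportion of $b\in Z$ with $\theta_v(b)=1$ for all $v$ equals
$$2^{-m}\sum_{I\subseteq\Omega}\frac{(-1)^{|I|}}{|Z|}\sum_{b\in Z}(-1)^{\theta_I(b)}.$$
Each $I$ with $\theta_I|_Z=0$, including $I=\emptyset$, contributes $1$ to the outer sum. Every other $I$ contributes at most $2^{-m-1}$ in absolute value. The proportion is therefore at least $2^{-m-1}>0$.
\end{proof}

\begin{theorem}\label{thm:allg}
Let $g$ be a positive integer with $w$ ones in its binary expansion, and let $2^\nu$ be the largest power of two dividing $g$. Suppose that
\begin{equation}\label{eq:condition}
g>2^w(2^\nu+1).
\end{equation}
Then for infinitely many $q=2^s$ there is an $\F_{q^2}$-maximal function field of genus $g$ that is not isomorphic to a subfield of any Hermitian function field, even over $K$. Condition \eqref{eq:condition} fails for only $O(\log^2N)$ integers $g\le N$.
\end{theorem}

\begin{proof}
Write $g=\sum_{i=1}^w2^{e_i}$ with $\nu=e_1<\dots<e_w$. Following \cite{GV2}, put $n_i=e_i-i+2$, so that $1\le n_1\le\dots\le n_w$. Choose $\F_2$-independent $a_1,\dots,a_w\in\overline{\F}_2$, and let $V$ be spanned by the polynomials $\varphi_i=a_iX^{2^{n_i}+1}$. The $2^{i-1}$ elements of $\varphi_i+\langle\varphi_1,\dots,\varphi_{i-1}\rangle$ have degree $2^{n_i}+1$. Hence
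$$g(F_V)=\sum_{i=1}^w2^{i-1}2^{n_i-1}=g.$$

For nonzero $\varphi\in V$, the curve $y^2+y=\varphi(x)$ has the shape $y^2+y=xR(x)$ with $R$ additive, so it is supersingular by \cite{GV1}. Thus there is a power $q_0$ of two such that all these curves are defined over $\F_{q_0^2}$ and all their Frobenius eigenvalues over this field equal $q_0$. For every power $q$ of $q_0$ we then have $S(\varphi)=-(\deg\varphi-1)q$. If $q$ is large, Lemma \ref{lem:signs} gives a maximal function field $F_{V'}$ of genus $g$. The space $V'$ has dimension $w$ and contains a polynomial of degree $2^{n_1}+1=2\cdot2^\nu+1$. By \eqref{eq:condition}, Theorem \ref{thm:criterion} applies with $\gamma=2^\nu$.

It remains to count the exceptions. Suppose that $g=2^\nu g'$ violates \eqref{eq:condition}, that is, $g'\le2^w+2^{w-\nu}$. If $g'\ne2^w-1$, then $w\ge2$ and $g'\ge2^w+2^{w-1}-1$, which forces $\nu\le2$. Moreover $g'<2^{w+1}$, so $g'$ then has exactly one zero in its binary expansion. Up to $N$ there are $O(\log^2N)$ integers of the form $2^\nu(2^w-1)$, and $O(\log^2N)$ integers of the second kind.
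\end{proof}

The smallest genus satisfying \eqref{eq:condition} is nine. In this genus we can treat all large constant fields. We use the power moment method from the theory of cyclic codes, as in \cite{Ka}.

\begin{theorem}\label{thm:nine}
For every sufficiently large $q=2^s$ there is an $\F_{q^2}$-maximal function field of genus nine that is not isomorphic to a subfield of any Hermitian function field, even over $K$.
\end{theorem}

\begin{proof}
For $(a,c)\in k^2$ write $S(a,c)=S(aX^9+cX^3)$. Suppose that $(a,c)\ne(0,0)$, and let $Q(t)=\Tr(at^9+ct^3)$. Let $\zeta\in\F_4$ have order three. Since $Q(\zeta t)=Q(t)$, the radical of the polar form of $Q$ is an $\F_4$-vector space. By \eqref{eq:polar}, its $\F_4$-dimension $\delta$ is at most three, and at most one if $a=0$. The polar form takes the value $Q(t)$ at $(t,\zeta t)$, so $Q$ vanishes on the radical and $|S(a,c)|=2^{s+\delta}$. The invariance under $\zeta$ also gives $S(a,c)\equiv1\pmod3$. Therefore
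$$Z(a,c):=S(a,c)/(-2)^s=(-2)^\delta\in\{1,-2,4,-8\}.$$

By orthogonality, $\sum_{(a,c)\in k^2}S(a,c)^j$ is $q^4$ times the number of $t\in k^j$ with $\sum t_i^3=\sum t_i^9=0$. For $j=1,2,3$ this number is $1$, $3q^2-2$ and $9q^2-8$, respectively. For $j=3$ we used that $\sum t_i^3=0$ implies $\sum t_i^9=(t_1t_2t_3)^3$. After removing the term $S(0,0)^j=q^{2j}$, we see that the means of $Z$, $Z^2$ and $Z^3$ over the nonzero pairs tend to $0$, $3$ and $0$ as $s\to\infty$. Hence the mean of
$$(Z-1)(Z+2)(Z-4)=Z^3-3Z^2-6Z+8$$
tends to $-1$. This expression equals $-648$ if $Z=-8$ and vanishes otherwise. So the proportion of pairs with $Z=-8$ tends to $1/648$. For large $s$ there is therefore an $a\ne0$ such that the set $\Gamma=\{c\in k:Z(a,c)=-8\}$ has more than $2q+1$ elements.

Let $\chi$ be a cubic character of $k^*$, with $\chi(0)=0$. Its Gauss sums have absolute value $q$, so Parseval's identity gives $\bigl|\sum_{c,c'\in\Gamma}\chi(c+c')\bigr|\le q|\Gamma|$. Hence the number of pairs $c,c'\in\Gamma$ for which $c+c'$ is a nonzero cube is at least $(|\Gamma|^2-|\Gamma|-2q|\Gamma|)/3>0$. Fix such a pair. The kernel of $E_{X^3}$ is $\F_4$, so $S(0,c+c')=S(0,1)=(-2)^{s+1}$. Now consider
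$$V=\{0,\ (c+c')X^3,\ aX^9+cX^3,\ aX^9+c'X^3\}.$$
Then $g(F_V)=1+4+4=9$, and $S(\varphi)=(-1)^{s+1}(\deg\varphi-1)q$ for all nonzero $\varphi\in V$. If $s$ is odd, $F_V$ is maximal. If $s$ is even, Lemma \ref{lem:signs} gives a maximal function field $F_{V'}$ of genus nine. In both cases Theorem \ref{thm:criterion} applies with $w=2$ and $\gamma=1$.
\end{proof}

\begin{remark}
Some hypothesis on $V$ is needed in Theorem \ref{thm:criterion}. Indeed, $H_q$ itself is isomorphic to $F_V$ for $V=\F_qX^{q+1}$, and its genus $2^{s-1}(2^s-1)$ is one of the exceptions to \eqref{eq:condition}. We do not know whether a maximal function field of genus less than nine can fail to be a subfield of the Hermitian function field. Nor do we know whether such a failure occurs for $q=8$, or for $q=p$ and $q=p^2$ for all large primes $p$.
\end{remark}

\end{document}
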